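\documentclass[12pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Isometric Dilations of\\ Representations of Product Systems\\ over Monoids without Crowns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the commutative cancellative monoids over which every covariant representation of every product system has an isometric dilation. They are those whose divisibility order contains no crown. In particular, And\^o's theorem holds for arbitrary product systems over $\R_+^2$. The same criterion is valid for submonoids of amenable groups and for graded monoids. An Artin monoid meets it if and only if its graph is a forest.
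\end{abstract}

\section{Introduction}

Covariant representations of product systems over $\N_0$ or $\R_+$ always have isometric dilations; this is the main theorem of Skeide \cite{Ske08}. Over $\N_0^3$ they need not. The following theorem says where the line between these two behaviours runs.

\begin{thm}\label{main}
Let $\bS$ be a cancellative monoid that is commutative or, more generally, amenably graded. Then the following conditions are equivalent.
\begin{enumerate}
\item Every (normal) covariant representation of every product system over $\bS$ of correspondences over a $C^*$-algebra (a $W^*$-algebra) has a (normal) isometric dilation.
\item Every semigroup of Hilbert space contractions indexed by $\bS$ has an isometric dilation.
\item $\bS$ contains no crown.
\end{enumerate}
The implications $1\Rightarrow2\Rightarrow3$ hold for every cancellative monoid.
\end{thm}

Let us explain the terms. Throughout, $\bS$ is a cancellative monoid with neutral element $e$, and $s\le t$ means $t\in s\bS$. A \hl{crown} of order $n\ge2$ consists of elements $s_i,t_i\in\bS$ $(i\in\Z/n\Z)$ such that
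\[
s_i\le t_j\quad\Longleftrightarrow\quad j\in\{i,i+1\}
\]
and such that, in the case $n=2$, no $r\in\bS$ satisfies $s_1,s_2\le r\le t_1,t_2$. So, absence of crowns of order $2$ is the Riesz interpolation property. We call $\bS$ \hl{amenably graded} if there is a homomorphism $d\colon\bS\to\N_0$ whose kernel $\bS_0:=d^{-1}(0)$ has a right invariant mean or embeds into an amenable group. The choice $d=0$ covers the commutative monoids and the submonoids of amenable groups. Word length covers the monoids that are presented by length preserving relations.

For product systems we follow \cite{Ske08}. A \hl{product system} $F^\odot=(F_s)_{s\in\bS}$ consists of correspondences over an algebra $M=F_e$, with nondegenerate left actions, and of associative identifications $F_s\odot F_t=F_{st}$ that are the canonical ones if $s$ or $t$ is $e$. In the $W^*$-case, correspondences and their tensor products are the self-dual ones. A \hl{covariant representation} $\sigma^\odot$ on a Hilbert space $G$ consists of completely contractive maps $\sigma_s\colon F_s\to\mathcal B(G)$ such that $\sigma_e$ is a $*$-representation and $\sigma_s(x)\sigma_t(y)=\sigma_{st}(x\odot y)$. It is \hl{isometric} if $\sigma_s(x)^*\sigma_s(y)=\sigma_e(\AB{x,y})$. It is \hl{normal} if $\sigma_e$ is normal, in which case all $\sigma_s$ are $\sigma$-weakly continuous \cite{MS02}. An \hl{isometric dilation} of $\sigma^\odot$ is an isometric covariant representation $\tau^\odot$ on some $H\supset G$ with $p\tau_s(\bullet)p=\sigma_s$, where $p$ projects onto $G$. The dilations we construct even satisfy $p\tau_s(x)=\sigma_s(x)p$. As in \cite{Ske08}, no continuity in $s$ is assumed or asserted.

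In the usual classes of monoids, Condition 3 can be decided completely.

\begin{cor}\label{examples}
\begin{enumerate}
\item[(a)] The conditions of Theorem \ref{main} hold for $\bS=\R_+^2$. More generally, they hold for $\bS_1\times\bS_2$ whenever $\bS_1$ and $\bS_2$ are commutative cancellative monoids in each of which any two elements are comparable.
\item[(b)] They hold for a closed convex cone $\bS\subset\R^k$ if and only if $\dim\bS-\dim(\bS\cap-\bS)\le2$.
\item[(c)] They hold for a finitely generated commutative cancellative monoid if and only if its quotient by the group of invertible elements is isomorphic to $\{0\}$, $\N_0$ or $\N_0^2$.
\item[(d)] They hold for an Artin monoid if and only if the graph that joins two generators whenever they are subject to a relation is a forest.
\end{enumerate}
\end{cor}

The case $\bS=\N_0$ of Condition 1 is due to Muhly and Solel \cite{MS98}. They also treated fully coisometric representations over $\R_+$ \cite{MS02}, before Skeide removed that restriction. Solel \cite{Sol06} proved Condition 1 for $\N_0^2$, extending And\^o's theorem \cite{And63}. Shalit dilated fully coisometric representations over $\R_+^k$ \cite{Sha08}, and arbitrary representations over the dyadic points of $\R_+^2$ \cite{Sha11}. As far as we know, $\R_+^2$ itself has remained open, although strongly continuous two-parameter semigroups of contractions have long been known to dilate \cite{Slo82,Pta85}. Other results for multi-parameter monoids put positivity conditions on the representation; see \cite{Sha10,Li19,LS25}.

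Some cases of Condition 2 were known. It fails for $\N_0^3$ by Parrott \cite{Par70}, and for $\{0,2,3,\ldots\}$ by Dritschel, Jury and McCullough \cite{DJM16}. (In the latter monoid, $2,3\le5,6$ is a crown.) Op\v ela \cite{Ope06} proved the forest criterion for families of contractions in which prescribed pairs commute. That is the right-angled case of Part (d) with $F_s=\C$.

The main step of our proof is a version of Theorem \ref{main} in which the dilation is allowed to depend on time. To state it, fix $F^\odot$. An \hl{$M$-space} is a Hilbert space with a nondegenerate representation of $M$, normal in the $W^*$-case. Let $X$ be an \hl{$\bS$-set}, that is, a set with a right action of $\bS$, and let $L\subset X$. An \hl{evolution} $(G,c)$ over $L$ consists of $M$-spaces $G_a$ $(a\in L)$ and $M$-linear contractions
\[
c_a^s\colon F_s\odot G_{as}\longrightarrow G_a\qquad(a,as\in L)
\]
such that $c_a^e$ is the canonical identification and
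\begin{equation}\label{comp}
c_a^s(\id\odot c_{as}^t)=c_a^{st}\qquad(a,as,ast\in L).
\end{equation}
A \hl{dilation} of $(G,c)$ is an evolution $(H,v)$ over $L$ in which every $v_a^s$ is an isometry, every $H_a$ contains $G_a$ as an $M$-subspace, and the projections $p_a\colon H_a\to G_a$ satisfy
\begin{equation}\label{dil}
p_av_a^s=c_a^s(\id\odot p_{as}).
\end{equation}
Evolutions over a one-point $\bS$-set are covariant representations. At the other extreme, $\bS$ acts on itself by multiplication.

\begin{thm}\label{evol}
Let $\bS$ be an arbitrary cancellative monoid. Every evolution over $X=\bS$ of every product system has a dilation, if and only if $\bS$ contains no crown.
\end{thm}

The link between crowns and dilations goes back to Davidson \cite{Dav95}, who found it for representations of finite-dimensional digraph algebras. That setting corresponds to finite ordered sets and $F_s=\C$; products of two chains had been treated by Paulsen and Power \cite{PP90}. To solve a problem on finite sets and then apply an invariant mean is also a known device; see, for instance, Bakonyi and Timotin \cite{BT11}.

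Section \ref{finite} proves the positive half of Theorem \ref{evol} for finite sets of times. Section \ref{transport} shows how to move dilations from one $\bS$-set to another. Section \ref{proofsec} completes the proofs of both theorems, and Section \ref{exsec} proves the corollary. We use neither commutants nor any earlier dilation theorem. We have not been able to decide whether $3\Rightarrow1$ holds for cancellative monoids that are not amenably graded.

\section{Proof of Theorem \ref{evol} for finite sets of times}\label{finite}

In this section $\bS$ contains no crown and $(G,c)$ is an evolution over $\bS$. For $r\le t$ there is a unique $s$ with $t=rs$, and we write $F_{r,t}:=F_s$ and $c_{r,t}:=c_r^s$. Thus $F_{r,t}\odot F_{t,u}=F_{r,u}$, and $c_{r,t}$ maps $F_{r,t}\odot G_t$ into $G_r$. The same notation applies to dilations.

\begin{prop}\label{finprop}
The restriction of $(G,c)$ to any finite subset of $\bS$ has a dilation.
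\end{prop}

We shall insert the times one by one, and first we have to find a good order in which to do so. Call a finite nonempty set $L\subset\bS$ a \hl{semilattice} if $\le$ is antisymmetric on $L$ and any two elements $r,t\in L$ have a greatest lower bound $r\wedge t$ in $L$.

\begin{lem}\label{hull}
For every finite $\Phi\subset\bS$ there are a semilattice $L$ and a map $r\mapsto\bar r$ from $\Phi$ to $L$ such that $r\le\bar r\le r$.
\end{lem}

\begin{proof}
There is no crown of order $2$. By induction on the cardinalities it follows that, whenever $A,B\subset\bS$ are finite nonempty sets with $A\le B$ elementwise, some $r\in\bS$ satisfies $A\le r\le B$.

We may assume $e\in\Phi$. Put $\Phi_s:=\{r\in\Phi\colon r\le s\}$ for $s\in\Phi$, and let $\mathcal A$ be the family of all intersections of one or more of these sets. For $A\in\mathcal A$ put $A^\uparrow:=\{s\in\Phi\colon A\subset\Phi_s\}$. Then $A$ and $A^\uparrow$ are nonempty, and $A=\bigcap_{s\in A^\uparrow}\Phi_s$. By recursion on $|A|$ choose $\lambda(A)\in\bS$ with
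\[
A\cup\{\lambda(B)\colon B\in\mathcal A,\ B\subsetneq A\}\ \le\ \lambda(A)\ \le\ A^\uparrow .
\]
This is possible, because $B\subset A$ implies $A^\uparrow\subset B^\uparrow$. By construction $\lambda$ preserves the order. Conversely, $\lambda(B)\le\lambda(A)$ gives $B\le A^\uparrow$, hence $B\subset A$. So $L:=\lambda(\mathcal A)$ is order isomorphic to $(\mathcal A,\subset)$ and is a semilattice. Since $r$ belongs to both $\Phi_r$ and $\Phi_r^\uparrow$, we may take $\bar r:=\lambda(\Phi_r)$.
\end{proof}

The next two lemmas are known; we include proofs for completeness. The first is a basic property of totally balanced matrices, proved with the doubly lexical orderings of Lubiw \cite{Lub87}. The second is a form of the theorem of Kelly and Rival \cite{KR74} that finite lattices without crowns can be dismantled. A \hl{cycle} is an $n\times n$ matrix of zeros and ones, $n\ge3$, which after permuting rows and columns has its ones exactly at the places $(i,i)$ and $(i,i+1)$, $i\in\Z/n\Z$.

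\begin{lem}\label{matrix}
Let $A$ be a finite nonempty matrix of zeros and ones, no submatrix of which is a cycle. Then there is a row such that any two columns with a $1$ in this row are comparable in the entrywise order.
\end{lem}

\begin{proof}
Order the rows and columns so that $\sum_{i,j}2^{i+j}A(i,j)$ is maximal. Exchanging two rows or two columns cannot increase this sum. Therefore:
\begin{itemize}
\item[$(*)$] At the last place where two rows (two columns) differ, the later one has the entry $1$.
\end{itemize}
Suppose that the first row does not have the required property. We construct infinite sequences $1=i_1<i_2<\ldots$ of rows and $j_1<j_2<\ldots$ of columns, which is absurd. At stage $k\ge2$ they will satisfy the following.
\begin{itemize}
\item[(i)] For $l,m\le k$, we have $A(i_l,j_m)=1$ if and only if $|l-m|=1$ or $l=m=1$.
\item[(ii)] For $l\le k-2$, the last row in which the columns $j_l,j_{l+1}$ differ is $i_{l+2}$, and the last column in which the rows $i_l,i_{l+1}$ differ is $j_{l+2}$.
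\end{itemize}
For $k=2$, take incomparable columns $j_1<j_2$ with a $1$ in the first row, and a row $i_2$ with $A(i_2,j_1)=1$ and $A(i_2,j_2)=0$.

At stage $k$, the columns $j_{k-1},j_k$ have the entries $1,0$ in row $i_k$. Let $i_{k+1}$ be the last row in which they differ. By $(*)$ their entries there are $0,1$, so $i_{k+1}>i_k$. By (ii), the columns $j_1,\ldots,j_{k-1}$ agree in row $i_{k+1}$, so they all vanish there. Define $j_{k+1}$ in the same way from the rows $i_{k-1},i_k$. Then (i) and (ii) hold at stage $k+1$, unless $A(i_{k+1},j_{k+1})=1$. But in that case the chosen $k+1$ rows and columns would form a cycle.
\end{proof}

\begin{lem}\label{remove}
Every semilattice $L$ with more than one element contains an element $z$ such that $\{r\in L\colon r<z\}$ has a greatest element and $\{t\in L\colon t\ge z\}$ is totally ordered. The set $L\setminus\{z\}$ is again a semilattice.
\end{lem}

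\begin{proof}
Call $z\in L$ irreducible if $\{r\in L\colon r<z\}$ has a greatest element. Let $t,t'\in L$ with $t\not\le t'$, and let $z\in L$ be minimal subject to $z\le t$ and $z\not\le t'$. Then $z\wedge t'<z$, and every $r<z$ in $L$ satisfies $r\le z\wedge t'$. So $z$ is irreducible. This shows that irreducible elements exist, and that $t\le t'$ as soon as every irreducible element below $t$ lies below $t'$.

Form the matrix with a row for each irreducible $z$, a column for each $t\in L$, and entry $1$ precisely when $z\le t$. A cycle in it would be a crown in $\bS$. By Lemma \ref{matrix} and the preceding paragraph, there is an irreducible $z$ for which $\{t\in L\colon t\ge z\}$ is totally ordered. Finally, if $t\wedge t'=z$, then $t$ and $t'$ are comparable, so one of them is $z$. Thus $L\setminus\{z\}$ is closed under $\wedge$.
\end{proof}

\begin{lem}\label{insert}
The restriction of $(G,c)$ to any semilattice $L$ has a dilation.
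\end{lem}

\begin{proof}
We use induction on $|L|$. For $|L|=1$ take $H=G$. Otherwise choose $z$ as in Lemma \ref{remove}, and let $(H,v)$ be a dilation over $L':=L\setminus\{z\}$. Let $a$ be the greatest element of $L'$ below $z$. Let $b$ be the least element of $L'$ above $z$, if there is any element above $z$.

For an $M$-linear contraction $k$ put $\Delta_k:=(1-k^*k)^{1/2}$. This operator is $M$-linear, and $\xi\mapsto k\xi\oplus\Delta_k\xi$ is an isometry.

\emph{The step from $b$ to $z$.} If there is no $b$, put $H_z:=G_z$. Otherwise put
\[
k:=c_{z,b}(\id\odot p_b),\qquad H_z:=G_z\oplus(F_{z,b}\odot H_b),\qquad v_{z,b}\xi:=k\xi\oplus\Delta_k\xi .
\]
Then $v_{z,b}\colon F_{z,b}\odot H_b\to H_z$ is an $M$-linear isometry that satisfies \eqref{dil}.

\emph{The step from $z$ to $a$.} Put $Y:=F_{a,z}\odot H_z$ and $l:=c_{a,z}(\id\odot p_z)\colon Y\to G_a$. If $b$ exists, consider the isometry $j:=\id\odot v_{z,b}\colon F_{a,b}\odot H_b\to Y$. By \eqref{comp} and \eqref{dil},
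\[
lj=c_{a,z}\bigl(\id\odot c_{z,b}(\id\odot p_b)\bigr)=c_{a,b}(\id\odot p_b)=p_av_{a,b}.
\]
Consequently,
\[
\|\Delta_lj\xi\|^2=\|\xi\|^2-\|p_av_{a,b}\xi\|^2=\|(1-p_a)v_{a,b}\xi\|^2 .
\]
So $w\colon\Delta_lj\xi\mapsto(1-p_a)v_{a,b}\xi$ defines an $M$-linear isometry from the closed range $Y_0$ of $\Delta_lj$ into $H_a\ominus G_a$. If there is no $b$, put $Y_0:=\{0\}$. With $N:=Y\ominus Y_0$, define the $M$-linear isometry
\[
u\colon Y\longrightarrow G_a\oplus(H_a\ominus G_a)\oplus N=H_a\oplus N,\qquad u\eta:=l\eta\oplus(w\oplus\id_N)\Delta_l\eta .
\]
It satisfies
\begin{equation}\label{u}
p_au=c_{a,z}(\id\odot p_z)\qquad\text{and, if $b$ exists,}\qquad u(\id\odot v_{z,b})=v_{a,b}.
\end{equation}

\emph{Making room for $N$.} For $r\in L'$ put $N_r:=F_{r,a}\odot N$ if $r\le a$, and $N_r:=\{0\}$ otherwise. For $r\le t$, the space $F_{r,t}\odot N_t$ is $N_r$ if $t\le a$, and is $\{0\}$ otherwise. The resulting inclusions $F_{r,t}\odot N_t\to N_r$ form an evolution of isometries over $L'$. Its direct sum with $(H,v)$ is another dilation $(\wh H,\wh v)$ over $L'$. It has $\wh H_a=H_a\oplus N$, and $\wh H_t=H_t$ for $t\ge b$. We extend it to $L$ by
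\[
\wh H_z:=H_z,\qquad \wh v_{r,z}:=\wh v_{r,a}(\id\odot u)\quad(r\le a),\qquad \wh v_{z,t}:=v_{z,b}(\id\odot\wh v_{b,t})\quad(t\ge b).
\]
The new maps are isometries. They satisfy \eqref{dil}, because their factors do. Relation \eqref{comp} for the triples $r\le r'<z$ and $z<t\le t'$ follows directly from the relation over $L'$. For $r<z<t$ we get from \eqref{u}
\[
\wh v_{r,z}(\id\odot\wh v_{z,t})=\wh v_{r,a}(\id\odot\wh v_{a,b})(\id\odot\wh v_{b,t})=\wh v_{r,t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{finprop}]
Given a finite set $\Phi$, take $L$ from Lemma \ref{hull} and a dilation $(H,v)$ over $L$. For $r\in\Phi$, Relation \eqref{comp} shows that the contractions $c_{r,\bar r}$ and $\id_{F_{r,\bar r}}\odot c_{\bar r,r}$ are inverse to each other. So $c_{r,\bar r}$ is unitary. We use it to identify $G_r$ with the subspace $F_{r,\bar r}\odot G_{\bar r}$ of $H'_r:=F_{r,\bar r}\odot H_{\bar r}$. The projection onto $G_r$ becomes $p'_r=c_{r,\bar r}(\id\odot p_{\bar r})$. For $r\le t$ in $\Phi$ put
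\[
v'_{r,t}:=\id\odot v_{\bar r,\bar t}\colon\ F_{r,t}\odot H'_t=F_{r,\bar r}\odot F_{\bar r,\bar t}\odot H_{\bar t}\longrightarrow H'_r .
\]
These isometries inherit \eqref{comp}, and $p'_rv'_{r,t}=c_{r,\bar t}(\id\odot p_{\bar t})=c_{r,t}(\id\odot p'_t)$.
\end{proof}

\section{Transport of dilations}\label{transport}

If $\pi\colon X'\to X$ is an equivariant map of $\bS$-sets, then an evolution $(G,c)$ over $X$ has a \hl{pull-back} to $X'$, with spaces $G_{\pi(b)}$ and maps $c^s_{\pi(b)}$. Our first lemma takes dilations in the opposite direction. A subset $Y$ of an $\bS$-set is \hl{invariant} if $Y\bS\subset Y$.

\begin{lem}\label{mean}
Suppose that each fibre $\pi^{-1}(a)$ carries a mean $\mu_a$ such that
\begin{equation}\label{inv}
\mu_a\bigl(b\mapsto f(bs)\bigr)=\mu_{as}(f)\qquad\bigl(a\in X,\ s\in\bS,\ f\in\ell^\infty(\pi^{-1}(as))\bigr).
\end{equation}
Let $L\subset X'$ meet each fibre in a set of mean $1$. If the pull-back of $(G,c)$ has a dilation $(H,v)$ over $L$, then $(G,c)$ has a dilation over $X$. Over an invariant subset of $X$ whose fibres are single points, this dilation coincides with $(H,v)$.
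\end{lem}

\begin{proof}
For $x\in F_s$ write $c_a^s(x)$ for the operator $g\mapsto c_a^s(x\odot g)$, and likewise for $v$. Whenever the indices lie in $L$ and $\pi(b)=a$, we have
\begin{equation}\label{alg}
\begin{gathered}
v_b^s(x)^*v_b^s(y)=v_{bs}^e(\AB{x,y}),\qquad v_b^s(x)v_{bs}^t(y)=v_b^{st}(x\odot y),\\
p_bv_b^s(x)=c_a^s(x)p_{bs}.
\end{gathered}
\end{equation}
Let $\wt K_a$ be the Hausdorff completion of the space of bounded families $h=(h_b)$, where $h_b\in H_b$ and $b\in L\cap\pi^{-1}(a)$, with respect to $\AB{h,h'}:=\mu_a(b\mapsto\AB{h_b,h'_b})$. The algebra $M$ acts pointwise on $\wt K_a$, and the constant families form a copy of the $M$-space $G_a$.

By \eqref{inv}, for fixed $s$ we have $bs\in L$ for all $b$ outside a set of $\mu_a$-mean zero. So, for a family $h$ over $as$, we may put
\[
\bigl(w_a^s(x)h\bigr)_b:=v_b^s(x)h_{bs},
\]
with the value $0$ on the exceptional set. From \eqref{alg} and \eqref{inv} we obtain
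\[
\AB{w_a^s(x)h,w_a^s(y)h'}=\mu_a\bigl(b\mapsto\AB{h_{bs},\AB{x,y}h'_{bs}}\bigr)=\AB{h,\AB{x,y}h'}.
\]
In particular, $w_a^s(x)$ defines a bounded operator $\wt K_{as}\to\wt K_a$. The identity $w_a^s(x)w_{as}^t(y)=w_a^{st}(x\odot y)$ holds pointwise outside a set of mean zero. For $g\in G_a$,
\[
\AB{g,w_a^s(x)h}=\mu_a\bigl(b\mapsto\AB{c_a^s(x)^*g,h_{bs}}\bigr)=\AB{c_a^s(x)^*g,h}.
\]
Thus the operators $w_a^s(x)$ satisfy all three identities in \eqref{alg}.

The action of $M$ on $\wt K_a$ may fail to be nondegenerate or normal. Let $K_a$ be the closed span of those $M$-invariant subspaces of $\wt K_a$ which are $M$-spaces. This is an $M$-space, and it contains $G_a$. The map $x\odot h\mapsto w_a^s(x)h$ is an $M$-linear isometry from the $M$-space $F_s\odot K_{as}$ into $\wt K_a$, so its range lies in $K_a$. These isometries form a dilation of $(G,c)$. If the fibre over $a$ is $\{b\}$, then $K_a=\wt K_a=H_b$, which gives the last assertion.
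\end{proof}

\begin{proof}[Proof of the `if' part of Theorem \ref{evol}]
Let $I$ be the set of finite subsets of $\bS$. Choose an ultrafilter on $I$ that contains $\{\Phi\colon r\in\Phi\}$ for every $r\in\bS$. Let $\bS$ act on $X':=\bS\times I$ through the first coordinate, and let $\pi$ be the projection onto that coordinate. The limit along the ultrafilter is a mean on each fibre, and \eqref{inv} holds. The dilations from Proposition \ref{finprop}, one for each $\Phi$, together form a dilation of the pull-back over $L:=\{(r,\Phi)\colon r\in\Phi\}$. Now apply Lemma \ref{mean}.
\end{proof}

Our second lemma says that a partial dilation can be continued wherever the action is free.

\begin{lem}\label{extend}
Suppose that $\bS$ contains no crown. Let $Y$ be an invariant subset of an $\bS$-set $X$ such that $as=at\notin Y$ implies $s=t$, for all $a\in X$. Let $(G,c)$ be an evolution over $X$. Then every dilation $(H,v)$ over $Y$ extends to a dilation over $X$.
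\end{lem}

\begin{proof}
The hypothesis on $Y$ is inherited by larger invariant sets. By transfinite recursion along a well-ordering of $X$, with unions at the limit steps, it therefore suffices to extend $(H,v)$ to $Y\cup a\bS$ for a single $a\in X$.

The set $U:=\{r\in\bS\colon ar\in Y\}$ is invariant. Define an evolution $(G',c')$ over $\bS$ by
\[
\begin{aligned}
G'_r&:=H_{ar},&{c'}_r^{\,s}&:=v_{ar}^s&&(r\in U),\\
G'_r&:=G_{ar},&{c'}_r^{\,s}&:=c_{ar}^s(\id\odot p_{ars})&&(r\notin U),
\end{aligned}
\]
where $p_{ars}$ is the identity if $rs\notin U$. Relation \eqref{comp} for $c'$ follows from \eqref{comp} for $c$ and $v$, together with \eqref{dil}. By the `if' part of Theorem \ref{evol}, this evolution has a dilation $(H',v')$, with projections $p'_r$.

For $r\in U$ and $\xi\in F_s\odot G'_{rs}$ we have $\|p'_r{v'}_r^{\,s}\xi\|=\|{c'}_r^{\,s}\xi\|=\|\xi\|$, so that ${v'}_r^{\,s}\xi={c'}_r^{\,s}\xi$. Hence we may replace $H'_r$ by $G'_r$ for all $r\in U$, restrict the maps accordingly, and still have a dilation. After this change, $(H',v')$ agrees over $U$ with the pull-back of $(H,v)$.

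Each point of $a\bS\setminus Y$ is $ar$ for a unique $r\notin U$. Put $H_{ar}:=H'_r$ and $v_{ar}^s:={v'}_r^{\,s}$ for these $r$. Relation \eqref{comp} is inherited from $v'$, and
\[
p_{ar}v_{ar}^s={c'}_r^{\,s}(\id\odot p'_{rs})=c_{ar}^s(\id\odot p_{ars}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

The implication $1\Rightarrow2$ is the case $M=F_s=\C$.

\medskip\noindent\textbf{Proof of $3\Rightarrow1$.}
Let $\sigma^\odot$ be a (normal) covariant representation on $G$. Every $\sigma_s(x)$ maps into the closed span of $\sigma_e(M)G$ and vanishes on its complement. So we may assume that $G$ is an $M$-space. By \cite[Lemma 3.5]{MS98}, the formula
\[
\wt\sigma_s(x\odot g):=\sigma_s(x)g
\]
gives a bijection between the completely contractive bimodule maps $\sigma_s\colon F_s\to\mathcal B(G)$ and the $M$-linear contractions $\wt\sigma_s\colon F_s\odot G\to G$. Under this bijection, $\sigma_s$ is isometric if and only if $\wt\sigma_s$ is an isometry. Thus $\sigma^\odot$ is an evolution over a single point, and it suffices to dilate that evolution.

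Let $d$ and $\bS_0$ be as in the definition of an amenably graded monoid. There is an $\bS_0$-set $X_0$ that has an invariant mean $\mu$ and in which $as=at$ implies $s=t$. Indeed, we may take $\bS_0$ itself or an amenable group that contains it.

Turn $\Z$ into an $\bS$-set by $m\cdot s:=m-d(s)$. Define an evolution $(G,c)$ over $\Z$ as follows. Put $G_m:=G$ for $m\ge0$ and $G_m:=\{0\}$ for $m<0$. Put $c_m^s:=\wt\sigma_s$ if $m\ge d(s)$, and $c_m^s:=0$ otherwise. We construct dilations over the invariant sets $Z_n:=\{m\in\Z\colon m<n\}$, $n\ge0$, each of which extends the preceding one. Over $Z_0$ we take the zero spaces.

Suppose that a dilation over $Z_n$ is given. On the disjoint union $X':=X_0\sqcup Z_n$, extend the action on $Z_n$ by
\[
a\cdot s:=\begin{cases}as&\text{if }d(s)=0,\\ n-d(s)&\text{if }d(s)>0,\end{cases}\qquad(a\in X_0).
\]
This is an action of $\bS$. The map $\pi\colon X'\to Z_{n+1}$ that sends $X_0$ to $n$ and fixes $Z_n$ is equivariant. If $a\cdot s=a\cdot t\notin Z_n$, then $a\in X_0$ and $s,t\in\bS_0$, so $s=t$. By Lemma \ref{extend}, the given dilation extends to a dilation of the pull-back over all of $X'$.

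Take $\mu$ as the mean on the fibre $X_0$; the other fibres are single points. Condition \eqref{inv} for the fibre $X_0$ holds by the invariance of $\mu$ if $d(s)=0$, and trivially if $d(s)>0$. Lemma \ref{mean} now gives a dilation over $Z_{n+1}$ that extends the one over $Z_n$.

In this way we obtain a dilation over $\Z$. Over $L:=\N_0$, the evolution $(G,c)$ is the pull-back of $\sigma^\odot$ under the map from $\Z$ to a point. A Banach limit at $+\infty$ is an invariant mean on $\Z$ which gives $L$ the mean $1$. A last application of Lemma \ref{mean} yields a dilation over a point. This is a (normal) isometric covariant representation $\tau^\odot$ with $p\tau_s(x)=\sigma_s(x)p$.\qed

\medskip\noindent\textbf{Proof of $2\Rightarrow3$ and of the `only if' part of Theorem \ref{evol}.}
Let $\bS$ be any cancellative monoid with a crown $(s_i,t_i)$. As in the examples of \cite{Par70,Dav95}, we produce a phase that cannot be carried consistently around the crown. For $r\in\bS$ put
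\[
I(r):=\{i\colon s_i\le r\},\qquad J(r):=\{j\colon r\le t_j\},
\]
and let $C$ be the set of all $r$ for which both sets are nonempty. If $r\le t\le u$ with $r,u\in C$, then $t\in C$. By the definition of a crown, for $r\in C$ each of $I(r)$ and $J(r)$ has at most two elements, and they do not both have two. In particular, $I(s_i)=\{i\}$ and $J(t_j)=\{j\}$. For $r\le t$ in $C$ define
\[
\varepsilon(r,t):=\begin{cases}-1&\text{if }I(r)=\{1\},\ |I(t)|=2\text{ and }J(t)=\{1\},\\ \phantom{-}1&\text{otherwise.}\end{cases}
\]
Let $r\le t\le u$ in $C$. If $|I(t)|=1$, then $I(r)=I(t)$, so $\varepsilon(r,t)=1$ and $\varepsilon(r,u)=\varepsilon(t,u)$. If $|I(t)|=2$, then $I(u)=I(t)$ and $J(u)=J(t)$, so $\varepsilon(t,u)=1$ and $\varepsilon(r,u)=\varepsilon(r,t)$. In both cases
\begin{equation}\label{cocycle}
\varepsilon(r,t)\varepsilon(t,u)=\varepsilon(r,u).
\end{equation}

On $G:=\ell^2(C)$ put $\sigma_s\delta_t:=\varepsilon(r,t)\delta_r$ if $t=rs$ for some $r\in C$, and $\sigma_s\delta_t:=0$ otherwise. By right cancellation, $r$ is unique if it exists. So $\sigma_s$ is a well defined partial isometry, and $\sigma_e=1$. If $r$ and $rss'$ lie in $C$, then so does $rs$. Together with \eqref{cocycle} this gives $\sigma_s\sigma_{s'}=\sigma_{ss'}$.

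Suppose that $(\tau_s)$ is an isometric dilation, and consider the unit vectors $\eta_r:=\tau_r\delta_r$, $r\in C$. If $r$ and $t=rs$ lie in $C$, then $\|p\tau_s\delta_t\|=1$, which forces $\tau_s\delta_t=\varepsilon(r,t)\delta_r$. Applying $\tau_r$, we find
\[
\eta_t=\varepsilon(r,t)\eta_r .
\]
On the closed path $t_1\ge s_1\le t_2\ge\ldots\ge s_n\le t_1$, the sign $\varepsilon$ is $-1$ exactly once, namely at $(s_1,t_1)$. Hence $\eta_{t_1}=-\eta_{t_1}$, a contradiction.

For Theorem \ref{evol}, take $F_s=\C$. Put $G_r:=\C\delta_r$ for $r\in C$ and $G_r:=\{0\}$ otherwise, and let $c_r^s$ be the restriction of $\sigma_s$ to $G_{rs}$. A dilation $(H,v)$ leads to the same contradiction with $\eta_r:=v_e^r\delta_r$.\qed

\begin{rem}
In \cite{Ske08} the isometric dilation is deduced from a dilation of a CP-semigroup. We can go the other way, as in \cite{MS02,Sol06}. Let $\bS$ satisfy Condition 1, and let $\sigma^\odot$ be normal with $\sigma_e$ nondegenerate. Then
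\[
T_s(b):=\wt\sigma_s(\id\odot b)\wt\sigma_s^*
\]
defines a CP-semigroup on $\mathcal B:=\sigma_e(M)'$. If $\tau^\odot$ is the dilation constructed above, then $\vartheta_s(a):=\wt\tau_s(\id\odot a)\wt\tau_s^*$ defines a semigroup of normal endomorphisms of $\mathcal A:=\tau_e(M)'$. We have $p\mathcal Ap=\mathcal B$, and \eqref{dil} gives $p\vartheta_s(a)p=T_s(pap)$.

Shalit has shown that every strongly commuting pair of CP-semigroups arises in this way from a product system over $\R_+^2$; see \cite[Section 3]{Sha11}. So every such pair, unital or not and on any von Neumann algebra, has an endomorphic dilation. We make no claim about its continuity. In \cite{Sha11} the nonunital case is proved, with continuity, on $\mathcal B(G)$.
\end{rem}

\section{Proof of Corollary \ref{examples}}\label{exsec}

All monoids in the corollary are amenably graded, so we only have to look for crowns. In (a)--(c) we write $\bS$ additively.

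\medskip\noindent\textbf{(a)}
Any two elements have a least upper bound, so there is no crown of order $2$. In a crown of order $n\ge3$ the $s_i$ are pairwise incomparable. List them by increasing first coordinate; then their second coordinates decrease. An upper bound of two members of the list is therefore an upper bound of all members between them. Since $t_j$ lies above $s_{j-1}$ and $s_j$ only, these two must be neighbours in the list. This gives $n$ different pairs of neighbours in a list of length $n$, which is impossible.

\medskip\noindent\textbf{(b) and (c)}
The existence of crowns is not affected by dividing out the invertible elements. In (b) the quotient is a closed pointed cone of dimension $\dim\bS-\dim(\bS\cap-\bS)$. So we may assume that $0$ is the only invertible element. The monoids $\R_+^k$ and $\N_0^k$ with $k\le2$ have no crown by (a), and every closed pointed cone of dimension $k\le2$ is isomorphic to $\R_+^k$. This proves sufficiency.

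Conversely, suppose that $\bS$ has no crown. We first recall Riesz decomposition:
\begin{equation}\label{riesz}
c\le a+b\quad\Longrightarrow\quad c=a'+b'\ \text{ with }a'\le a,\ b'\le b .
\end{equation}
Indeed, choose $r$ with $b,c\le r\le a+b,b+c$, and define $a'$ and $b'$ by $r=b+a'$ and $b+c=r+b'$.

Call two nonzero elements disjoint if $0$ is their only common lower bound. If $c$ is disjoint from $a$ and from $b$, then $c\not\le a+b$ by \eqref{riesz}. So three pairwise disjoint elements would form a crown of order $3$ together with their pairwise sums. Hence there are no three such elements.

A closed pointed cone of dimension at least $3$ has three different extreme rays, and their generators are pairwise disjoint. This proves (b).

In (c), the members of a minimal generating set are minimal nonzero elements, so they are pairwise disjoint. Hence there are at most two of them. After cancellation, a nontrivial relation between them would read $ma=nb$ with $a\ne b$ and $m,n\ge1$. Then $a\le nb$, and by \eqref{riesz} the element $a$ is a sum of common lower bounds of $a$ and $b$. This is impossible, so $\bS$ is a free commutative monoid of rank at most $2$.

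\medskip\noindent\textbf{(d)}
The generators of $\bS$ are the vertices of a finite graph $\Gamma$. For each edge $\{a,b\}$ there is one relation $aba\cdots=bab\cdots$, with the same number $m_{ab}\ge2$ of letters on both sides. Let $\Delta_{ab}$ be the common value of the two sides, and let $d$ be the word length. We use the following results of Brieskorn and Saito \cite{BS72}. The monoid $\bS$ is cancellative. Any two elements have a greatest lower bound, and they have a least upper bound if they have an upper bound at all. Two different generators $a,b$ have an upper bound only if they are adjacent, and then the least one is $\Delta_{ab}$.

The relations do not change the set of letters that occur in a word. So, if $a_1,\ldots,a_n$ is a cycle in $\Gamma$, then $s_i:=a_i$ and $t_j:=\Delta_{a_{j-1}a_j}$ form a crown.

Now let $\Gamma$ be a forest. Because of the least upper bounds, there is no crown of order $2$. Suppose that there is a crown of order $n\ge3$, and choose one with $\sum_jd(t_j)$ minimal. Replacing $s_i$ by the greatest lower bound of $t_i$ and $t_{i+1}$ gives a crown again, so we assume that $s_i$ is this bound. No $s_i$ is $e$. Choose generators $a_i\le s_i$ so that the number of indices $i$ with $a_{i-1}\ne a_i$ is minimal.

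The $a_i$ are not all equal. Otherwise we could cancel this generator from the left of all elements of the crown and decrease $\sum_jd(t_j)$. Since $a_{i-1},a_i\le t_i$, consecutive $a_i$ are equal or adjacent. A nonconstant closed walk in a forest has to turn back somewhere. So, after shifting the indices, there are adjacent generators $a,b$ and a number $1\le l\le n-1$ with
\[
a_1=\ldots=a_l=a,\qquad a_0=a_{l+1}=b .
\]
Then $\Delta_{ab}\le t_1$ and $\Delta_{ab}\le t_{l+1}$.

If $\Delta_{ab}$ lies below all of $t_1,\ldots,t_{l+1}$, then $b\le\Delta_{ab}\le s_1,\ldots,s_l$. We could then replace $a_1,\ldots,a_l$ by $b$, contrary to the choice of the $a_i$.

Otherwise there are indices $1\le j<k\le l+1$ with $k\ge j+2$ such that $\Delta_{ab}$ lies below $t_j$ and $t_k$, but below none of $t_{j+1},\ldots,t_{k-1}$. Then $\Delta_{ab},s_j,\ldots,s_{k-1}$ and $t_j,\ldots,t_k$ form a crown of order $k-j+1\ge3$ inside $a\bS$. Cancelling $a$ gives a crown with a smaller value of $\sum d(t_i)$. This contradiction completes the proof.\qed

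\end{document}
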